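# A short proof of the Ore-type theorem for perfect packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kühn, Osthus and Treglown determined asymptotically the Ore-type degree condition that forces an $H$-factor, for every graph $H$. We give a short, self-contained proof of their theorem. It uses no regularity lemma, no blow-up lemma and no earlier tiling theorem; its only tool is Jensen's inequality. The proof also improves the error term from $o(n)$ to $O(n^{1-\beta})$ with $\beta=\beta(H)>0$. We show that the error term cannot in general be a constant, which answers a question of Kühn, Osthus and Treglown.

## 1. Introduction

Fix a graph $H$ with $h$ vertices and chromatic number $r\ge2$. An *$H$-factor* of a graph $G$ is a set of disjoint copies of $H$ covering $V(G)$. For $n$ divisible by $h$, let $\delta_{\rm Ore}(H,n)$ be the least integer $D$ such that every $n$-vertex graph with $d(x)+d(y)\ge D$ for all distinct non-adjacent $x,y$ has an $H$-factor.

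We recall the relevant parameters. All colourings are proper.

* Let $\sigma$ be the least size of a colour class in an $r$-colouring of $H$. The *critical chromatic number* is $\chi_{cr}=(r-1)h/(h-\sigma)$. It satisfies $r-1<\chi_{cr}\le r$.
* Let $g$ be the greatest common divisor of all differences between two class sizes in an $r$-colouring of $H$, taken over all such colourings. If all these differences vanish, then $g=0$. For $r\ge3$, we write $\operatorname{hcf}(H)=1$ if $g=1$. For $r=2$, we write $\operatorname{hcf}(H)=1$ if $g\in\{1,2\}$ and the orders of the components of $H$ have greatest common divisor $1$.
* The *colour extension number* is the least $m\ge0$ such that $H$ has a colouring with at most $r+m$ colours in which the neighbourhood of some vertex receives at most $r-2$ colours. If there is no such $m$, then $m=\infty$.

Put
$$
\chi_{\rm Ore}=\begin{cases} r&\text{if }\operatorname{hcf}(H)\ne1\text{ or }m=\infty,\\[2pt] \max\left\{\chi_{cr},\ r-\frac2{m+2}\right\}&\text{otherwise.}\end{cases}
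$$

**Theorem 1.** *For every $H$ there are $\beta>0$ and $C$ such that, for all sufficiently large $n$ divisible by $h$,*
$$
2\Big(1-\frac1{\chi_{\rm Ore}}\Big)n-C\ \le\ \delta_{\rm Ore}(H,n)\ \le\ 2\Big(1-\frac1{\chi_{\rm Ore}}\Big)n+Cn^{1-\beta}.
$$

### Previous work

With $o(n)$ in place of $Cn^{1-\beta}$, this is the main theorem of Kühn, Osthus and Treglown [10]. Kierstead and Kostochka [7] had settled the case $H=K_r$ exactly. The minimum degree analogue is due to Kühn and Osthus [9], following Komlós's theorem on almost perfect tilings [8].

The proof in [10] is the only one I know of in the literature. It uses the regularity lemma, the blow-up lemma, a lemma from [9] on factors of complete multipartite graphs, and an Ore-type version of Komlós's theorem. The proof of the last result is only sketched in [10]. Gao, Guo, Wang and Zhang [3] recently proved a stronger form of it, again by the regularity method.

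General frameworks for perfect tilings have since been developed by Hurley, Joos and Lang [5], using regularity, and by Lang [12], without it. Lang's theorem reduces a tiling problem to showing that most small samples of the host graph satisfy space, divisibility and covering conditions. A proof along those lines would need the framework theorem, a sampling lemma, and a verification of the three conditions under the Ore hypothesis.

### What is new

The main contribution is a proof of Theorem 1 from first principles. It rests on two ideas.

1. **Put a loop at every vertex of low degree.** These vertices are pairwise adjacent, so a loop can later be expanded into a real clique. A greedy construction of a clique then never gets stuck at a low vertex, because it can repeat that vertex. In particular, the long divisibility analysis of [10] reduces to the fact that non-adjacent vertices have a common neighbour (Lemma 7).
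2. **Remove copies of $H$ one at a time while preserving the degree condition.** For any vertex weights, some copy of $H$ has nearly the average weight or more (Lemma 5). An exponential potential turns this directly into an almost perfect tiling (Lemma 8). This replaces the Ore-type Komlós theorem, and no fractional tiling has to be found or rounded.

The polynomial error term comes at no extra cost. It is asked in [10] whether the error term can be replaced by a constant depending on $H$. It cannot, and $\beta$ must depend on $H$.

**Proposition 2.** *Let $s\ge3$ and $H=K_{s,s,s}$, so that $\chi_{\rm Ore}=3$. Then $\delta_{\rm Ore}(H,n)\ge\frac43n+\Omega(n^{1-2/s})$.*

### Borrowed ideas

No result from the literature is assumed in the proof of Theorem 1, but several ideas are borrowed.

* Absorption is due to Rödl, Ruciński and Szemerédi [14]. We reserve one absorber for each possible leftover, as in [1].
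* Lattices are used as by Keevash and Mycroft [6]. Lemma 4 is a form of Erdős's box theorem [2]. Working with homomorphisms and complete blow-ups in place of regularity follows Lang [12].
* Lemma 5 is in the spirit of the dual arguments for fractional tilings in [4, 13].
* The exponential potential goes back to Spencer [15]. Lemma 8 is a deterministic relative of random greedy processes such as the one in [11].
* The observation that low vertices form a clique, and the two cases in Lemma 6, come from [10]. The constructions in Section 4 come from [8, 9, 10].

### Notation

Implied constants depend only on $H$. We write $\Gamma(x)$ for the neighbourhood of $x$ in the host graph. Put $a=1/\chi_{\rm Ore}$. The upper bound uses only the following two facts:
$$
\frac1r\le a\le\frac1{\chi_{cr}}<\frac1{r-1}, \tag{1}
$$
$$
\text{if } a>\tfrac1r,\ \text{ then }\ \operatorname{hcf}(H)=1,\quad m<\infty,\quad (m+1)(ra-1)\le1-(r-2)a. \tag{2}
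$$
The last inequality is a rearrangement of $1/a\ge r-2/(m+2)$.

## 2. Heavy copies and absorbers

Let $k=h^9$. Let $t>h$ be a large constant depending only on $H$; it is specified in the proof of Lemma 7. Put $c=1/(2kt^k)$.

For a graph $G$ on a set $V$ of $N$ vertices, put $\varepsilon=N^{-c}$ and $\rho(v)=1-d(v)/N$. Call $G$ **good** if $N$ is sufficiently large in terms of $H$ and
$$
\rho(x)+\rho(y)\le 2a-4\varepsilon\qquad\text{for all distinct non-adjacent }x,y. \tag{3}
$$
Throughout this section $G$ is good. Every vertex $x$ then has $\rho(x)\le2a-4\varepsilon$, either by (3) or because $\rho(x)=1/N$.

Call $v$ **low** if $\rho(v)>a-\varepsilon$. By (3), the low vertices are pairwise adjacent. Let $G^\circ$ be $G$ with a loop added at each low vertex. A **$j$-clique** is a sequence of $j$ vertices in which every two entries are adjacent in $G^\circ$. Thus low vertices may be repeated. Sending the classes of a $j$-colouring of $H$ to the entries of a $j$-clique gives a homomorphism $H\to G^\circ$.

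A **search** is a rule for picking at most $k$ vertices, one at a time. Each pick is an arbitrary member of a set of at least $\varepsilon N$ options, and this set is determined by the earlier picks. An **outcome** is the set of vertices picked in one run of the search.

**Lemma 3 (extension).** *Suppose that $X\subseteq V$ contains a given $j$-clique, where $j\ge0$, and that $|X|\ge(j(a-\varepsilon)+\varepsilon)N$. Then a search can extend it to a $(j+1)$-clique in $X$ with at most one pick. For $X=V$ this applies whenever $j\le1/a$.*

*Proof.* If the clique contains a low vertex, repeat that vertex. Otherwise its entries have at least $|X|-j(a-\varepsilon)N\ge\varepsilon N$ common neighbours in $X$, and we pick one. ∎

**Lemma 4 (cloning).** *Given a search and at most $h+1$ subsets of $V$, there are an outcome $R$ and disjoint $t$-sets $C_v\ni v$, for $v\in R$, such that:*

* *if $uv$ is an edge or loop of $G^\circ[R]$, then any distinct $u'\in C_u$ and $v'\in C_v$ are adjacent in $G$;*
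* *each $C_v$ is contained in or disjoint from each of the given subsets.*

*Proof.* Pad every run with arbitrary picks to length exactly $k$. This gives at least $(\varepsilon N)^k$ sequences. The *pattern* of a sequence records which pairs of entries are adjacent, which entries are low, and which entries lie in which given subsets. There are $O(1)$ patterns. Hence some family $\mathcal F$ of these sequences, all with the same pattern, has density $P_0=\Omega(\varepsilon^k)$ in $V^k$.

Sample $t$ vertices for each of the first $i$ coordinates and one vertex for each other coordinate, all uniformly and independently. A *transversal* selects one sample in each coordinate. Let $P_i$ be the probability that all transversals lie in $\mathcal F$. Given the samples outside coordinate $i$, let $Z$ be the probability that all transversals through a single sample in coordinate $i$ lie in $\mathcal F$. By Jensen's inequality,
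$$P_i=\mathbb E[Z^t]\ge(\mathbb E Z)^t=P_{i-1}^t.$$
So $P_k\ge P_0^{t^k}=\Omega(N^{-1/2})$. Two of the $kt$ samples coincide with probability only $O(1/N)$. Hence there are $k$ disjoint $t$-sets whose product lies in $\mathcal F$.

Let $R$ be the outcome of any sequence in this product, and let $C_v$ be the $t$-set containing $v$. Both properties follow from the common pattern. For a loop at $v$, note that all of $C_v$ is low, so $C_v$ is a clique in $G$. ∎

We call the members of $C_v$ the *clones* of $v$. Given a homomorphism $\varphi:H\to G^\circ[R]$, placing the vertices $y$ of $H$ on distinct clones of the vertices $\varphi(y)$ gives a copy of $H$ in $G$.

For a function $w$ on $V$, let $\bar w(S)$ denote its average over a set $S$.

**Lemma 5 (a heavy copy).** *For every $w:V\to[0,1]$, some copy of $H$ in $G$ has a vertex set $K$ with $\bar w(K)\ge\bar w(V)-\varepsilon$.*

*Proof.* Colour $H$ with class sizes $h_1\ge\dots\ge h_r=\sigma$, and put $s_i=(h_1+\dots+h_i)/h$. For $0\le i\le r-1$, the ordering and (1) give
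$$s_i\ge \frac{i(h-\sigma)}{(r-1)h}=\frac i{\chi_{cr}}\ge ia.$$
Order $V$ by decreasing weight. For $1\le i\le r$, let $X_i$ consist of the first $\lceil(s_{i-1}+\varepsilon)N\rceil$ vertices. These sets are nested, so by Lemma 3 a search builds an $r$-clique whose $i$th entry lies in $X_i$. Lemma 4 then gives a copy of $H$ whose $i$th class lies in $X_i$. Let $K$ be its vertex set.

Let $f(y)$ be the weight of the $\lceil yN\rceil$th vertex for $0<y\le1$, and let $f(y)=0$ for $y>1$. Since $f$ is non-increasing and takes values in $[0,1]$,
$$
\bar w(K)\ \ge\ \sum_{i=1}^r(s_i-s_{i-1})f(s_{i-1}+\varepsilon)\ \ge\ \int_\varepsilon^{1+\varepsilon}f\ \ge\ \bar w(V)-\varepsilon. \qquad∎
$$

The next lemma finds a place where a prescribed vertex $x$ can play the role of some vertex $z$ of $H$.

**Lemma 6 (covering).** *For every $x\in V$ there is a search with at most $h$ picks and the following property. For every outcome $R$, there is a homomorphism $\psi:H\to G^\circ[R]$ that maps the neighbourhood of some vertex $z$ of $H$ into $\Gamma(x)$.*

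*Proof.* By (1) we have $|\Gamma(x)|\ge(1-2a+4\varepsilon)N\ge((r-3)a+\varepsilon)N$. So Lemma 3 builds an $(r-2)$-clique $Q$ in $\Gamma(x)$. It is empty if $r=2$.

*Case 1: $Q$ contains a low vertex or has at least $\varepsilon N$ common neighbours in $\Gamma(x)$.* Extend $Q$ to an $(r-1)$-clique in $\Gamma(x)$, and then to an $r$-clique by Lemma 3. Map an $r$-colouring of $H$ to this clique, and take $z$ in the last class.

*Case 2: otherwise.* Put $b=1-(r-2)a$, which is positive by (1). Since $Q$ has no low vertex, it has at least $bN$ common neighbours. Let $Y$ be the set of those outside $\Gamma(x)$. Then $\rho(x)\ge|Y|/N\ge b-\varepsilon$. By (3), every $y\in Y\setminus\{x\}$ satisfies
$$\rho(y)\le 2a-b-3\varepsilon=ra-1-3\varepsilon.$$
In particular $a>1/r$. So (2) gives $m<\infty$ and $(m+1)\rho(y)\le b-3\varepsilon$.

It follows that any $m+1$ or fewer vertices of $Y\setminus\{x\}$ have at least $2\varepsilon N-1\ge\varepsilon N$ common neighbours in $Y\setminus\{x\}$. We can therefore pick $m+2$ pairwise adjacent vertices there. They extend $Q$ to an $(r+m)$-clique whose first $r-2$ entries lie in $\Gamma(x)$. The definition of $m$ now supplies $\psi$ and $z$. It also gives $r+m\le h$. ∎

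An **absorber** for a set $T$ is a set $A$, disjoint from $T$, such that both $G[A]$ and $G[A\cup T]$ have $H$-factors.

**Lemma 7 (absorbers).** *Every $h$-set $T\subseteq V$ has an absorber of size at most $kt$. In particular, every vertex of $G$ lies in a copy of $H$.*

*Proof.* **The search.** Run the search of Lemma 6 for each $x\in T$. If $a\le1/2$, continue with two more stages.

* For every two distinct non-adjacent vertices picked in those searches, pick a common neighbour. By (3) there are at least $4\varepsilon N$ options. The picked vertices now induce a connected graph.
* Using Lemma 3, extend every edge of this connected graph to a $q$-clique, where $q=\lfloor1/a\rfloor+1$.

The total number of picks after the three stages is at most $h^2$, $h^4$ and $h^9$, respectively. Apply Lemma 4 with the sets $T$ and $\Gamma(x)$, for $x\in T$. We obtain an outcome $R$ and its clones, together with $\psi_x$ and $z_x$ as in Lemma 6 for each $x\in T$. No clone lies in $T$, because $t>|T|$.

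**The lattice.** For a map $\varphi$ into $R$, let $[\varphi]=(|\varphi^{-1}(v)|)_{v\in R}$. Let $\Lambda\subseteq\mathbb Z^R$ be the group generated by the vectors $[\varphi]$ of all homomorphisms $\varphi:H\to G^\circ[R]$. We claim that $\Lambda$ contains the difference $e_u-e_v$ of unit vectors for all distinct $u,v\in R$.

Suppose first that $a>1/2$. Then $r=2$ and $m<\infty$ by (1) and (2), so $H$ has an isolated vertex. Take any $\psi_x$ and send this vertex once to $u$ and once to $v$. The two vectors differ by $e_u-e_v$.

Now suppose that $a\le1/2$. Any two vertices of $R$ are linked by a chain of intersecting $q$-cliques in $R$. So we may assume that $u$ and $v$ lie in one $q$-clique.

* If $a=1/r$, then $q=r+1$. Set aside one entry equal to $v$, and map an $r$-colouring of $H$ to the other $r$ entries. Moving one vertex of $H$ from $u$ to $v$ gives another homomorphism, so $e_u-e_v\in\Lambda$.
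* If $a>1/r$, then $q=r\ge3$, and $g=1$ by (2). Map any $r$-colouring to the clique, with any two chosen classes, of sizes $h_i$ and $h_j$, on $u$ and $v$. Swapping these classes shows that $(h_i-h_j)(e_u-e_v)\in\Lambda$. Since $g=1$, we get $e_u-e_v\in\Lambda$.

This proves the claim. As $\Lambda$ also contains a vector with coordinate sum $h$, it contains every integer vector whose sum is divisible by $h$.

**The absorber.** Let $\psi'_x$ be the restriction of $\psi_x$ to $H-z_x$. The vector $p=\sum_{x\in T}[\psi'_x]$ has sum $h(h-1)$, so it lies in $\Lambda$. Hence
$$p^+=p^-+p,$$
where each of $p^+$ and $p^-$ is a sum of generators $[\varphi]$, with repetitions allowed. Up to isomorphism there are only finitely many possible pairs $(G^\circ[R],p)$, since $|R|\le k$. Fix $p^+$ and $p^-$ for each pair, and choose $t$ larger than $h$ and all coordinates of these vectors. This choice depends only on $H$.

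Let $A$ consist of $p^+_v$ clones of each $v\in R$. The left side of the equation partitions $A$ into copies of $H$. The right side partitions $A$ into copies of $H$ and, for each $x\in T$, a copy of $H-z_x$ placed according to $\psi_x'$. In that copy the neighbours of $z_x$ lie in $\Gamma(x)$, so $x$ completes it to a copy of $H$. ∎

## 3. The upper bound

Let $n$ be large and divisible by $h$, and put
$$\beta=\frac c{5h},\qquad \eta=n^{-\beta},\qquad \ell=\lceil n^{1/(4h)}\rceil .$$
Then $\ell^{-c}=o(\eta)$. Let $G$ now be a graph on a set $V$ of $n$ vertices, with $d(x)+d(y)\ge2(1-a)n+\eta n$ for all distinct non-adjacent $x,y$. We must show that $G$ has an $H$-factor.

For non-empty $U\subseteq V$ and any $v\in V$, put
$$\rho_U(v)=\frac{|U\setminus\Gamma(v)|}{|U|},\qquad \Delta(U)=\max_{v\in V}\big(\rho_U(v)-\rho_V(v)\big).$$
Distinct non-adjacent $x,y$ satisfy $\rho_U(x)+\rho_U(y)\le2a-\eta+2\Delta(U)$. Therefore
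$$
G[U]\text{ is good whenever }|U|\ge\ell\text{ and }\Delta(U)\le\eta/3. \tag{4}
$$

**Lemma 8 (shrinking).** *Let $W\subseteq V$ satisfy $\Delta(W)\le\eta/4$, and let $\ell\le s\le|W|$. Then there is $U\subseteq W$ with $s\le|U|<s+h$ such that $G[W\setminus U]$ has an $H$-factor and $\Delta(U)\le\Delta(W)+O(\ell^{-c})$.*

*Proof.* Put $\lambda=\sqrt\ell$ and
$$\Phi(U)=\sum_{v\in V}e^{\lambda(\rho_U(v)-\rho_W(v))}.$$
Start with $U=W$, so that $\Phi(U)=n$. While $|U|\ge s+h$ and $G[U]$ is good, remove from $U$ a copy of $H$ chosen as follows.

Let $\mu_v$ be the term of $\Phi(U)$ indexed by $v$, divided by $\Phi(U)$. For $u\in U$ put $w(u)=\sum_{v\in V\setminus\Gamma(u)}\mu_v\in[0,1]$. Then $\bar w(S)=\sum_v\mu_v\rho_S(v)$ for every non-empty $S\subseteq U$. Remove the set $K$ given by Lemma 5 for $G[U]$ and $w$.

Write $M=|U|-h\ge\ell$ and $\theta=\lambda h/M\le1$. For every $v$,
$$\rho_{U\setminus K}(v)-\rho_U(v)=\frac hM\big(\rho_U(v)-\rho_K(v)\big).$$
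Since $e^y\le1+y+y^2$ for $|y|\le1$, we obtain
$$
\frac{\Phi(U\setminus K)}{\Phi(U)}=\sum_v\mu_ve^{\theta(\rho_U(v)-\rho_K(v))}\le1+\theta\big(\bar w(U)-\bar w(K)\big)+\theta^2\le e^{\theta M^{-c}+\theta^2}.
$$
Different steps have different values of $M$. So every set $U$ that we reach satisfies
$$
\max_v\big(\rho_U(v)-\rho_W(v)\big)\le\frac{\log\Phi(U)}\lambda\le\frac{\log n}\lambda+\sum_{M\ge\ell}\Big(\frac h{M^{1+c}}+\frac{\lambda h^2}{M^2}\Big)=O(\ell^{-c}),
$$
where we used $c<1/2$. Thus $\Delta(U)\le\Delta(W)+O(\ell^{-c})\le\eta/3$ throughout. By (4), $G[U]$ stays good, so the process stops only when $|U|<s+h$. ∎

We now build the $H$-factor.

**Step 1: a reservoir.** Lemma 8 with $W=V$ and $s=\ell^2$ gives a set $X$ with $\ell^2\le|X|<\ell^2+h$ and $\Delta(X)=O(\ell^{-c})$. We keep $X$ and discard the tiling.

**Step 2: absorbers.** Choose pairwise disjoint absorbers $A_T\subseteq V\setminus X$ of size at most $kt$, one for each of the $O(\ell^{2h})=O(\sqrt n)$ sets $T\subseteq X$ of size $h$. This can be done greedily. When we come to $T$, delete $X\setminus T$ and all earlier absorbers from $V$. The remaining set $U$ misses only $O(\sqrt n)$ vertices, so $\Delta(U)=O(n^{-1/2})$. By (4), Lemma 7 applies to $G[U]$.

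**Step 3: an almost perfect tiling.** Let $W$ be the set of vertices outside $X$ and outside all absorbers. Again $\Delta(W)=O(n^{-1/2})$. Lemma 8 with $s=\ell$ tiles all of $W$ except a set $Y$ with $|Y|<\ell+h$.

**Step 4: covering the leftover.** For each $y\in Y$ in turn, let $U$ consist of $y$ and the unused vertices of $X$. This set differs from $X$ in $O(\ell)$ vertices, so $\Delta(U)\le\Delta(X)+O(1/\ell)=o(\eta)$. By (4) and Lemma 7, $G[U]$ contains a copy of $H$ through $y$. Add it to the tiling.

**Step 5: absorbing.** Only the absorbers and a set $X'\subseteq X$ remain uncovered. Since $h$ divides $n$ and every $|A_T|$, it divides $|X'|$. Partition $X'$ into $h$-sets. For each part $T$, use an $H$-factor of $G[A_T\cup T]$. For every other $h$-set $T\subseteq X$, use an $H$-factor of $G[A_T]$.

This completes an $H$-factor of $G$ and proves the upper bound in Theorem 1. ∎

## 4. The lower bound

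Let $n$ be large and divisible by $h$. Call an $n$-vertex graph an *$\alpha$-example* if it has no $H$-factor and $d(x)+d(y)\ge2(1-\alpha)n-O(1)$ for all distinct non-adjacent $x,y$. We need an $a$-example. By the definition of $\chi_{\rm Ore}$, one of the following constructions provides it.

**Space: $\alpha=1/\chi_{cr}$.** Take a complete $r$-partite graph with one part of size $\sigma n/h-1$ and the other parts as equal as possible. All parts have size at most $\alpha n+O(1)$. Every copy of $H$ uses at least $\sigma$ vertices of the first part, so there is no $H$-factor.

**Divisibility: $\alpha=1/r$, when $\operatorname{hcf}(H)\ne1$.** Take a complete $r$-partite graph with part sizes $n_i=n/r+O(1)$. Choose them so that $n_1-n_2=1$ if $r\ge3$, and $n_1-n_2\in\{1,2\}$ if $r=2$. An $H$-factor would make $n_1-n_2$ a multiple of $g$.

This settles every case except the one where $r=2$ and the component orders of $H$ have a common divisor $d>1$. In that case take two disjoint cliques of sizes $n/2+O(1)$, neither divisible by $d$.

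**Covering: $\alpha=1/(r-\frac2{m+2})$, read as $1/r$ if $m=\infty$.** Set aside a vertex $x$. On the other vertices form a complete multipartite graph with $r-2$ *large* parts of size $\lfloor\alpha n\rfloor$. Split the rest into $m+1$ nearly equal *small* parts, or into singletons if $m=\infty$. Join $x$ to the large parts only.

By the choice of $\alpha$, each small part has size $(r\alpha-1)n+O(1)\le\alpha n+O(1)$. So the degree condition holds for two vertices in the same part. It also holds for $x$ and a vertex of a small part, because
$$\big(1-(r-2)\alpha\big)+(r\alpha-1)=2\alpha .$$

Suppose that a copy of $H$ contains $x$. Colour it by the parts, giving $x$ the colour of a small part. The neighbourhood of $x$ receives at most $r-2$ colours, so $m<\infty$. But then the colouring uses at most $r+m-1$ colours. This contradicts the minimality of $m$ if $m\ge1$, and contradicts $\chi(H)=r$ if $m=0$.

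This completes the proof of Theorem 1. ∎

## 5. Proof of Proposition 2

Let $n$ be large and divisible by $3s$. Put $D=\lfloor n^{1-2/s}/12\rfloor$ and $M=n/3+D$. Consider the random graph on $M$ vertices with edge probability $p=M^{-2/s}$. The expected number of copies of $K_{s,s}$ is at most $\binom Ms^2p^{s^2}\le1/36$. By Chernoff's bound, with probability $1-o(1)$ every degree is at least $pM/2\ge2D$. So there is a $K_{s,s}$-free graph $F$ on $M$ vertices with minimum degree at least $2D$.

Take the disjoint union of a vertex $x$ and a clique on $n-M-1$ vertices, and join it completely to $F$. Every vertex of $F$ then has degree at least $n-M+2D=2n/3+D$. Any non-adjacent pair not inside $F$ consists of $x$ and a vertex of the clique, and has degree sum $M+n-2$. Hence all non-adjacent pairs have degree sum at least $4n/3+D-2$.

The neighbourhood of $x$ contains no $K_{s,s}$, so $x$ lies in no copy of $K_{s,s,s}$. Therefore $\delta_{\rm Ore}(K_{s,s,s},n)>4n/3+D-2$. ∎
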